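# The value of local information for steady-state control of lattice systems

Claude

*Autonomous unpublished manuscript*

## Abstract

Feedback protocols for self-assembly can be executed by many agents, each watching a small window of the sample. We determine how much reward this restriction costs relative to centralized control, without assuming weak coupling, mixing or regularization. Let $r$ be the window radius, and let $H$ bound the advantage per site that one initial state has over another under optimal centralized control. In every dimension, the worst-case steady-state loss per site is
$$\frac Hr\,2^{\Theta\left(\sqrt{\log(r/H)}\right)}\qquad\text{as } r/H\to\infty .$$
Deterministic, memoryless protocols achieve the upper bound. The lower bound holds even if agents know the entire global past, and it shows that the surface-to-volume rate $1/r$ is false in general. Ergodicity cannot replace the bound on $H$: in a thermally noisy spin system at phase coexistence, every fixed window loses almost all of the centralized reward.

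## 1 Context and related work

Holding a material in a prescribed steady state with spatially resolved feedback requires one decision for every region of space. Chennakesavalu and Rotskoff [1] assigned these decisions to cooperating agents and found numerically that information about neighboring regions improves the control of cluster sizes. Their Proposition 1 states that an observation which resolves the state perfectly is at least as valuable as any other, in the spirit of Blackwell [2]. It does not say how much of that value a finite window recovers. Here we answer this question at long horizons and in the steady state, allowing arbitrarily strong interactions.

The closest results concern networked Markov decision processes. Qu, Wierman and Li [3] proved spatial decay of discounted $Q$ functions. For average reward, such decay is known under a Dobrushin condition [4] and under a weaker spectral condition [5]. Zhang et al. [6] asked how large the gap between local and centralized policies is. They bounded it by an inverse polynomial in the radius for discounted, entropy-regularized problems with limited interaction strength. Recent average-reward work [7] exhibits suboptimal stationary points of decentralized learning and proves global convergence under a Dobrushin condition and strong regularization. Locality has also been studied at finite horizons [8] and for mobile agents [9]. To our knowledge, no previous work determines the steady-state gap for strongly interacting systems. The results in [3–7] cover general graphs, while ours concern lattices.

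Several of our tools have precedents. Optimistic boundary conditions are used to bound multi-agent values in [10], averaging over shifted partitions goes back to [11], and recursive space-time trapezoids appear in stencil computations [12]. A factor of the form $2^{\Theta(\sqrt{\log n})}$ also arises in reversible pebbling [13]. Section 4 adapts the comparison of influences of Aizenman and Grimmett [14].

**Main contributions.** Write $\theta=\sqrt{\log_2(r/H)}$.

- We prove a quantitative converse to Proposition 1 of [1]. A window of radius $r$ recovers the value of perfect observation up to $(H/r)\,C_d^{1+\theta}$ (Theorem 1).
- We construct an annealing model in which every protocol of radius $r$ loses at least $c\,(H/r)\,2^\theta/(1+\theta)$ (Theorem 3). Theorem 1 is therefore sharp up to the constant in the exponent.
- We construct a system on the $L\times L$ torus with strictly positive transition probabilities in which centralized control earns nearly $1$ per site, while all windows of radius at most $c\log L$ earn nearly $0$ (Theorem 4).

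## 2 Multi-Agent Control on a Lattice

Agents occupy the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$, which has $N=L^d$ sites. Distances are measured in the maximum norm, and $\mathcal N_i$ is the ball of radius one around $i$. Each site has finitely many states and actions, and evolves according to
$$s_i(t+1)=f_i\big(s_{\mathcal N_i}(t),a_{\mathcal N_i}(t),\xi(t)\big).\tag{1}$$
The noise $\xi(t)$ takes finitely many values and is i.i.d. in time. It may be correlated in space, so particle-conserving moves are allowed. Site $i$ earns a reward $R_i(s_{\mathcal N_i},a_{\mathcal N_i})\in[0,1]$ at each step. Any bounded cost computed from a local patch has this form after rescaling.

For a protocol $\pi$ and a discount factor $\gamma<1$, the value per site is
$$v^\pi_\gamma(s)=\frac{1-\gamma}{N}\,\mathbb E^\pi_s\sum_{t\ge0}\gamma^t\sum_iR_i(t).$$
The steady-state value $v_1^\pi(s)$ is the lower limit of the time-averaged expected reward per site. We compare three kinds of protocol.

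- A *centralized* protocol sees all present and past states. Its optimal value is $v^*_\gamma$.
- An *$r$-local* protocol makes $a_i(t)$ a fixed deterministic function of the current states within distance $r$ of $i$.
- An *$r$-informed* protocol lets $a_i(t)$ depend on that window, on all states and actions in the system before time $t$, and on a shared random seed.

Our upper bound uses $r$-local protocols. Our lower bounds hold for the larger class of $r$-informed protocols.

Let $V_T(s)$ be the optimal centralized expected reward, summed over all sites and over $T$ steps. Write $\operatorname{osc}g=\max g-\min g$. Our only hypothesis is
$$\operatorname{osc}V_T\le HN\qquad\text{for all }T\le r.\tag{2}$$
One can think of $H$ as the time a centralized controller needs to recover from a bad start. The condition always holds with $H=r$.

If the average-reward optimality equation has a solution with constant gain $g$ and bias $\psi$, then $Tg+\psi-\max\psi\le V_T\le Tg+\psi-\min\psi$. Hence (2) holds whenever $H\ge2\operatorname{osc}\psi/N$, so $H$ is a per-site version of the bias span [15]. A Dobrushin condition with row sums at most $\rho<1$ also implies (2), with $H=\lceil3^d/(1-\rho)\rceil$. Indeed, two copies driven by the same actions can then be coupled to disagree at each site with probability at most $\rho^t$.

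**Theorem 1 (A finite window nearly attains the value of perfect observation).** *Let $1\le H\le r$ be integers satisfying (2), and let $\gamma\in[1-1/r,\,1]$. There is an $r$-local protocol $\pi$ such that, for every initial state $s$,*
$$0\le v^*_\gamma(s)-v^\pi_\gamma(s)\le \frac Hr\,C_d^{\,1+\theta},$$
*where $C_d$ depends only on $d$.*

To prove this, we cut the lattice into independently controlled blocks. Errors spread inward from the block boundaries at unit speed. Writing off the affected region for $T$ steps would give a loss of order $H/T+T/r$, which is at best $\sqrt{H/r}$. We do better by controlling the affected region again at a smaller scale, and iterating. We may assume $L>2r+1$, since otherwise every agent sees the whole state.

**Step 1: a game for each space-time region.** Let $\Omega\subset\Lambda\times\mathbb Z$ be finite. A team plays against an environment, which chooses the initial state. All moves are public. Step $t$ proceeds as follows.

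1. The team chooses $a_i(t)$ for $(i,t)\in\Omega$.
2. The environment chooses the remaining actions.
3. The noise $\xi(t)$ is drawn and revealed.
4. The state $s_i(t+1)$ follows (1) if $(i,t)\in\Omega$. Otherwise the environment chooses it.

The payoff is the expected reward collected in $\Omega$. Let $U(\Omega)$ be its maximum when the two sides cooperate. Let $W(\Omega)$ be the most that the team can guarantee, and put $D=U-W$. Then $0\le D(\Omega)\le|\Omega|$.

For disjoint regions, $U$ is subadditive, because a play of the union is a play of each part. Likewise $W$ is superadditive: two teams can use their strategies simultaneously, each treating the other as part of its environment. Thus $D$ is subadditive. So is $\bar D(\Omega)$, the average of $D$ over the $N$ spatial translates of $\Omega$. All these quantities are invariant under time shifts.

**Step 2: cores and rims.** A *box* $A$ is a product of intervals of lengths $\ell_1,\dots,\ell_d\le r$. Put $S(A)=\sum_k|A|/\ell_k$, which does not increase on passing to a sub-box. Let $A^u$ be the possibly empty box obtained by removing $u$ sites from both ends of each interval. The shell $A\setminus A^u$ is a disjoint union of at most $2d$ boxes, of total volume at most $2uS(A)$.

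Split the cylinder $A\times[0,t)$ into a core and a rim,
$$F(A,t)=\{(i,u):0\le u<t,\ i\in A^u\},\qquad Z(A,t)=\big(A\times[0,t)\big)\setminus F(A,t).$$
For integers $T\ge1$, define
$$z(T)=\max_{A\ne\emptyset,\ t\le\min(T,r)}\frac{\bar D(Z(A,t))}{T\,S(A)}.$$
Counting cells gives $z(T)\le T$. We claim that, with $K=3\cdot2^d$,
$$\bar D\big(A\times[0,t)\big)\le K\big(H|A|+z(T)\,T\,S(A)\big)\qquad\text{for }t\le\min(T,r).\tag{3}$$

Consider any partition of $\Lambda$ into boxes $B$. If $i\in B^{u+1}$, then $\mathcal N_i\subset B^u$. Hence, in the game on $F(B,t)$, the process $s_{B^u}(u)$ is a Markov chain controlled by the team alone. This chain and its controls determine the rewards at the cells $(i,u)$ with $u<t$ and $i\in B^{u+1}$.

Let $M_B(s_B)$ be the optimal expected sum of those rewards. It depends only on the initial state in $B$. The core has at most $\sum_u|B^u\setminus B^{u+1}|\le|B|$ other cells, so
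$$D(F(B,t))\le\operatorname{osc}M_B+|B|.$$
For every initial state $s$, we also have
$$\sum_B\big[M_B(s_B)+W(Z(B,t))\big]\le V_t(s)\le\sum_B\big[M_B(s_B)+|B|+U(Z(B,t))\big].$$
The right inequality bounds each region separately. The left follows by running all core and rim strategies together. These strategies may consult past noise, but by backward induction that information does not increase $V_t$.

The boxes are disjoint, so one state maximizes every $M_B$ and another minimizes every $M_B$. Comparing these two states and using (2) gives
$$\sum_BD(F(B,t))\le(H+2)N+\sum_BD(Z(B,t)).\tag{4}$$

Now cut axis $k$ into $\lfloor L/\ell_k\rfloor$ intervals of length $\ell_k$ and at most one shorter interval. This partition contains $q=\prod_k\lfloor L/\ell_k\rfloor$ translates of $A$. It has at most $2^dq$ boxes, each contained in a translate of $A$, so $N\le2^dq|A|$. Average (4) over the translates of the partition, and drop the smaller boxes from the left side. We obtain
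$$\bar D(F(A,t))\le2^d\big(3H|A|+z(T)\,T\,S(A)\big).$$
Adding the rim proves (3).

**Step 3: recursion over scales.** Let $m\ge1$ be an integer and let $t\le\min(mT,r)$. Cut $Z(A,t)$ into at most $m$ time slabs of height at most $T$. A slab that begins at time $u$ consists of a cylinder over $A\setminus A^u$ and a time-shifted rim of $A^u$. Apply (3) to the boxes making up $A\setminus A^u$. The value of $\bar D$ on the slab is then at most
$$K\big(2HmT+2d\,z(T)T\big)S(A)+z(T)\,T\,S(A).$$
Summing over slabs and setting $\kappa=2dK+1$ yields
$$z(mT)\le\kappa\big(Hm+z(T)\big).$$
Starting from $z(H)\le H$, we get $z(m^kH)\le3\kappa^kmH$.

Take $k=\max(1,\lceil\theta\rceil)$ and $m=\lceil(r/H)^{1/k}\rceil$. Then $m\le2^{1+\theta}$ and $r\le m^kH\le2^kr$. Partition each axis into $\lceil L/r\rceil$ intervals of length at most $r$. The resulting blocks satisfy $\sum_BS(B)\le2dN/r$. By (3) with $T=m^kH$, for every $t\le r$,
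$$\sum_B\bar D\big(B\times[0,t)\big)\le N\Gamma,\qquad \Gamma=KH\big(1+6d(2\kappa)^km\big).\tag{5}$$
For a suitable $C_d$, we have $3\Gamma\le HC_d^{1+\theta}$.

**Step 4: a memoryless protocol.** Suppose first that $\gamma<1$. For a block $B$, write $U_n,W_n,D_n$ for the quantities attached to $B\times[0,n)$. Let its team repeat an optimal $r$-step strategy forever.

Write $n=qr+p$ with $0\le p<r$. Against any environment, the team's expected reward in the first $n$ steps is at least $(q+1)W_r-U_{r-p}$. No play earns more than $qU_r+U_p$ in those steps. Since $W_r\ge W_p+W_{r-p}$, these bounds differ by at most
$$qD_r+D_p+D_{r-p}.$$
By (5), this difference is at most $(n/r+2)N\Gamma$ when summed over blocks and averaged over translates of the partition.

The normalized discounted reward is the sum of the $n$-step rewards with weights $c_n=(1-\gamma)^2\gamma^{n-1}$, and
$$\sum_{n\ge1}c_n(n/r+2)=1/r+2(1-\gamma)\le3/r.$$
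Let $u_B$ and $w_B$ be the correspondingly weighted upper and lower bounds for block $B$. No play gives $B$ more than $u_B$, and its team can guarantee $w_B$ from every state. For some translate of the partition,
$$\sum_B(u_B-w_B)\le3N\Gamma/r.\tag{6}$$

Let $\partial$ be the set of sites outside $B$ at distance one from it. The discounted game on $B$ is a finite turn-based game whose position $x$ is the state on $B\cup\partial$. Its value is the unique solution of
$$w(x)=\max_{a_B}\min_{a_\partial}\Big\{(1-\gamma)\sum_{i\in B}R_i(x,a)+\gamma\,\mathbb E_\xi\min_{x'_\partial}w\big(f_B(x,a,\xi),x'_\partial\big)\Big\}.\tag{7}$$
By Shapley's theorem [16], always playing a maximizer guarantees $w$ against every environment, and no team strategy guarantees more. Thus $w\ge w_B$ everywhere.

Every site of $B\cup\partial$ lies within distance $r$ of every site of $B$. The maximizers therefore form an $r$-local protocol $\pi$. It satisfies $Nv^\pi_\gamma\ge\sum_Bw_B$, while $Nv^*_\gamma\le\sum_Bu_B$. So (6) proves the theorem for $\gamma<1$.

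There are finitely many $r$-local protocols, so a single one works along a sequence $\gamma\uparrow1$. In a finite Markov decision process, $v^*_\gamma\to v^*_1$, and $v^\pi_\gamma\to v^\pi_1$ for stationary $\pi$ [17]. This gives the case $\gamma=1$. ∎

In particular, if $\operatorname{osc}V_T/N=o(T)$ uniformly in $L$, then the steady-state loss tends to zero as $r\to\infty$, uniformly in $L$.

**Computing the protocol.** For $\gamma<1$, it suffices to solve (7) on each block and to choose the translate that maximizes $\sum_B\min_xw(x)$. Neither $H$ nor the hierarchy of scales enters this computation. If the system is translation invariant and $r$ divides $L$, one solution serves all blocks. The number of positions in a block game is exponential in $r^d$ but independent of $L$.

## 3 Local Annealing

The factor $C_d^{\theta}$ arose because a repair at one scale creates new boundaries at the next. We now show that this effect is real. Both of our examples use the following coordination task.

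Along each row of the torus, write $i+1$ for the right neighbor of $i$. The state of site $i$ includes a label $J_i\in\mathbb F_2^2$, redrawn uniformly and independently at every step. Its action includes a nonzero vector $\lambda_i\in\mathbb F_2^2$ and a bit $y_i$. Site $i$ is *faulty* unless
$$\lambda_{i+1}=\lambda_i\qquad\text{and}\qquad y_{i+1}=y_i+\lambda_i\cdot J_i .$$
Let $\mathcal G_t$ be generated by the seed, all states and actions before time $t$, and all components of $s(t)$ other than the labels.

**Lemma 2 (Finite windows produce faults).** *A centralized protocol can avoid all faults. If $L\ge4r+4$ and $t\ge1$, then under any $r$-informed protocol, any $2r+2$ consecutive sites of a row contain a fault at time $t$ with probability at least $1/2$, conditionally on $\mathcal G_t$.*

*Proof.* In each row, the centralized protocol picks $\lambda\ne0$ with $\lambda\cdot\sum_iJ_i=0$ and solves for $y$ around the ring.

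If sites $0,\dots,2r+1$ have no fault, then $y_{2r+2}-y_0=\lambda_0\cdot\sum_{i=0}^{2r+1}J_i$. Neither agent $0$ nor agent $2r+2$ sees $J_{r+1}$. Given $\mathcal G_t$ and all other labels, this identity holds with probability $1/2$. ∎

Fix an integer $H\ge2$ and put $h=H-1$. In the *annealing model*, each site also has a variable $x_i\in\{0,\dots,h\}\cup\{\times\}$, and each agent also decides whether to heat its site. The value $0$ represents crystal, $h$ fresh melt, and $\times$ damaged material. The update uses the first rule that applies:

1. A faulty site becomes $\times$.
2. A heated site becomes $h$.
3. If $x_{i-1}=x_i=x_{i+1}\ne\times$, the site cools to $\max(x_i-1,0)$.
4. Otherwise the site becomes $\times$.

The reward is $\mathbf 1\{x_i=0\}$. Damage spreads and can be melted away, but the edges of a melted patch cause new damage.

**Theorem 3 (The correction to $H/r$ is necessary).** *In any dimension, the annealing model satisfies (2) for every $r$. It has $v^*_1\equiv1$, and $v^*_\gamma=1$ from the perfect crystal for every $\gamma$. If $r\ge H$, $L\ge4r+4$ and $\gamma\in[1-1/r,1]$, then every $r$-informed protocol satisfies*
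$$v^\pi_\gamma(s)\le1-c\,\frac Hr\,\frac{2^\theta}{1+\theta}\qquad\text{for all }s,$$
*where $c>0$ is an absolute constant.*

*Proof.* A centralized protocol can avoid all faults, and so can keep a perfect crystal forever. From any other state, it heats every site once and has a perfect crystal from time $H$ onward. Thus $(T-H)N\le V_T\le TN$, which gives the first assertions.

For the bound on $v^\pi_\gamma$, work in one row, viewed as a periodic configuration on $\mathbb Z$. Call an interval *uniform* if $x$ is constant on it and differs from $\times$. Say that there is a *defect* at $p$ if $\{p,p+1\}$ is not uniform.

Suppose an interval is uniform at time $t+1$ with value $e<h$. Then rule 3 was applied throughout it. Its enlargement by one site at each end was therefore uniform at time $t$, with value at most $e+1$. Iterating this observation gives two consequences of a defect at $p$ at time $t$.

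**(a)** The $h$ sites $p+1,\dots,p+h$ are all noncrystalline at time $t+h$. Indeed, $x_i(t+h)=0$ forces $[i-h,i+h]$ to be uniform at time $t$.

**(b)** Let $\tau\ge1$ and $\ell\ge2\tau$, and let $I$ be either $[p+\tau,p+\ell]$ or $[p-\ell,p-\tau+1]$. Then $I$ contains a defect at time $t+\tau$, or $x\equiv h$ on $I$ at some time in $(t,t+\tau]$. Otherwise the enlargement of $I$ by $\tau$ would have been uniform at time $t$, although it contains $p$ and $p+1$.

In the second case of (b), at least $\ell/2$ sites are noncrystalline for $h$ consecutive steps within $(t,t+2\tau]$. A defect must therefore split in two or force a large melt.

We apply this alternative at $k$ scales. Let $k\ge0$ be the largest integer with $h\,2^{k(k+4)}\le r$, so that $\theta-3\le k\le\theta+1$. For $1\le j\le k$, put
$$\tau_j=h\,2^{(k+4)(k-j)},\qquad \ell_j=2^{k+2}\tau_j,\qquad t_j=t+\tau_1+\dots+\tau_j,$$
with $t_0=t$. Then $\ell_1\le r/4$ and $\ell_{j+1}=\tau_j/4$. Let $X(u)$ count the noncrystalline sites in $[-r,3r+1]$ at time $u$. We claim that a defect at some $p\in[0,2r+1]$ at time $t$ implies
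$$\sum_{j=1}^k\frac1{2\tau_j}\sum_{u=t_{j-1}+1}^{t_{j-1}+2\tau_j}X(u)\;+\;X(t_k+h)\ \ge\ 2^kh.\tag{8}$$

Starting from $p$, apply (b) on both sides of each defect, using $(\tau_j,\ell_j)$ in generation $j$. Every site counted below lies within distance $r$ of $p$.

If the melting case occurs in generation $j$, the $j$th term of (8) is at least $\ell_jh/(4\tau_j)=2^kh$. If it never occurs, we obtain $2^k$ defects at time $t_k$. Two of them whose ancestors split in generation $j$ are separated by at least
$$2\tau_j-2\sum_{j'>j}\ell_{j'}\ge\tau_j\ge h.$$
By (a), $X(t_k+h)\ge2^kh$. This proves (8).

By Lemma 2 and rule 1, the required initial defect exists with probability at least $1/2$ for each $t\ge2$. Let $\chi(u)$ be the expected fraction of noncrystalline sites at time $u$. Take expectations in (8), average over all spatial translates, and divide by $k+1$. This gives a probability vector $(\mu_n)_{1\le n\le r}$, independent of $t$, such that
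$$\sum_n\mu_n\,\chi(t+n)\ge\chi_0:=\frac{2^kh}{2(k+1)(4r+2)}\qquad\text{for all }t\ge2.$$
Averaging over $t$ gives $1-v_1^\pi\ge\chi_0$. For $1-1/r\le\gamma<1$, since $r\ge2$,
$$1-v_\gamma^\pi\ge(1-\gamma)\sum_{t\ge2}\sum_n\mu_n\gamma^{t+n}\chi(t+n)\ge\gamma^{r+2}\chi_0\ge\chi_0/16.$$
The bounds on $k$ and $h\ge H/2$ finish the proof. ∎

Taking $H=2$ gives a fixed, translation-invariant system with twelve local states. A centralized controller can repair it in two steps, yet the loss at radius $r$ is not $O(1/r)$.

## 4 Phase Coexistence

One might hope that thermal noise makes hypothesis (2) unnecessary, since it makes a finite system ergodic under every stationary protocol. At phase coexistence, however, an arbitrarily small density of faults can select the wrong phase. Controlled Ising dynamics have been studied as centralized decision problems [18]. Here we use them to separate local from centralized control.

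Take $d=2$ and keep the coordination task. Each site carries $Q$ spins, one in each of $Q$ layers. All spins update simultaneously and conditionally independently. Within a layer,
$$\mathbb P\big(\sigma_i(t+1)=\pm1\big)\propto\exp\Big[\pm\Big(\beta\sum_{j\in\mathcal N_i}\sigma_j(t)+b_i\Big)\Big],\tag{9}$$
where $b_i=1$ if site $i$ is faulty at time $t$, and $b_i=0$ otherwise. A site earns $0$ if all its spins are $+1$, and earns $1$ otherwise. Every local transition probability is bounded below by a positive constant independent of $L$.

**Theorem 4 (Noise does not restore locality).** *For every $\delta>0$, there are $Q$, $\beta$, $c>0$ and $L_0$ with the following property. For $L\ge L_0$, the system has $v_1^*\ge1-\delta$, while every $r$-informed protocol with $1\le r\le c\log L$ has $v_1^\pi\le\delta$. Both bounds hold from every initial state.*

The difficulty is that agents see the spins and can place faults where they matter least. We first show that faults nevertheless dominate a weak uniform field. Let $P_\varepsilon$ be the one-layer kernel (9) with $b\equiv\varepsilon$. It preserves increasing functions.

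**Lemma 5 (Faults dominate a uniform field).** *Let $\beta>0$, $r\ge1$, $L\ge4r+4$ and $n=8r+8$. There is $\varepsilon\ge e^{-C_1r}$, with $C_1$ depending only on $\beta$, such that every $r$-informed protocol satisfies*
$$\mathbb E\big[\varphi(\sigma(t+n))\mid\mathcal G_t\big]\ge P_\varepsilon^n\varphi(\sigma(t))$$
*for every $t\ge1$ and every increasing function $\varphi$ of one layer.*

*Proof.* Shift time so that the starting configuration is $\sigma(0)$. First consider deterministic fields $b(i,u)\in[0,1]$, $1\le u\le n$, where $b(i,u)$ is used to draw $\sigma_i(u)$. Put
$$G(b)=\mathbb E_b\,\varphi(\sigma(n)),\qquad I_b(i,u)=\partial G/\partial b(i,u).$$
Write $\asymp$ for comparison up to positive factors depending only on $\beta$. There is $\eta=\eta(\beta)>0$ such that all single-spin probabilities lie in $[\eta,1-\eta]$, and raising one input spin raises the probability of $+1$ by at least $\eta$.

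The function $\varphi_u(\sigma)=\mathbb E_b[\varphi(\sigma(n))\mid\sigma(u)=\sigma]$ is increasing. Let $\nabla_i$ denote the difference between setting spin $i$ to $+1$ and to $-1$. A single-spin probability $p$ has derivative $2p(1-p)$ in its field, so
$$I_b(i,u)\asymp\mathbb E_b\nabla_i\varphi_u(\sigma(u)).\tag{10}$$

For $u<n$, condition on $\sigma(u)$ outside $i$ and on $\sigma(u+1)$ outside $\mathcal N_i$. The conditional law of the latter does not depend on $\sigma_i(u)$. Now $\varphi_{u+1}$ is an increasing function $g$ of nine spins. For any product law $\mu$ with probabilities in $[\eta,1-\eta]$,
$$\eta^8\operatorname{osc}g\le\sum_{j\in\mathcal N_i}\mu(\nabla_jg)\le9\operatorname{osc}g.$$
The lower bound follows by raising the nine spins one at a time.

Let $\mu^\pm$ be the product laws of these spins given $\sigma_i(u)=\pm1$. Interpolating their marginals shows that $\mu^+(g)-\mu^-(g)\asymp\operatorname{osc}g$. Averaging over the conditioning and using (10), we find $C=C(\beta)\ge1$ with
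$$C^{-1}\sum_{j\in\mathcal N_i}I_b(j,u+1)\le I_b(i,u)\le C\sum_{j\in\mathcal N_i}I_b(j,u+1).\tag{11}$$
Changing $b$ to $b'$ changes the probability of any trajectory by a factor of at most $e^{2\|b-b'\|_1}$. After enlarging $C$, (10) therefore also gives
$$I_{b'}(j,n)\le Ce^{2\|b-b'\|_1}I_b(j,n).\tag{12}$$

Partition the torus into rectangles with sides between $4r+4$ and $n$. In each rectangle, choose a row segment of $2r+2$ sites whose faults, given $\mathcal G_t$, depend only on labels in that rectangle. This is possible because the relevant labels occupy a $(4r+3)\times(2r+1)$ patch. The faults in different segments are conditionally independent.

Keep only the leftmost fault of each segment at the first step, and discard all other faults at all $n$ steps. By monotone coupling, this can only lower the expectation of $\varphi$. By Lemma 2, each rectangle retains a fault with probability at least $1/2$.

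Fix a rectangle and any fields $b$ that vanish on it. Let $I^*$ be the maximum of $I_b(j,n)$ over sites $j$ in the rectangle. Any two of its sites are within distance $n-1$. By (11) and (12), a unit field at any of its sites at step $1$ raises $G$ by at least $e^{-2}C^{-n}I^*$. By (12), a field $\varepsilon'\le n^{-2}$ on the whole rectangle at step $n$ raises $G$ by at most $\varepsilon'n^2Ce^2I^*$.

Take $\varepsilon'=(2e^4n^2C^{n+1})^{-1}$. By independence, we can replace the random faults, one rectangle at a time, by the field $\varepsilon'$ at step $n$. No replacement increases the expectation of $G$.

Finally, (11) gives $\sum_{i,u}I_b(i,u)\le n(9C)^n\sum_jI_b(j,n)$. Set $\varepsilon=\varepsilon'/(n(9C)^n)$. Then $G$ is nondecreasing along the straight line from the field $\varepsilon$ at all steps to the field $\varepsilon'$ at step $n$ only. This proves the lemma. ∎

*Proof of Theorem 4.* Iterating Lemma 5 shows that, in each layer, the lower limit of the expected magnetization is at least the magnetization in the unique stationary law of $P_\varepsilon$. As usual for reversible parallel dynamics [19], this law is a marginal of
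$$\nu_\varepsilon(\sigma,\sigma')\propto\exp\Big[\beta\sum_i\sum_{j\in\mathcal N_i}\sigma'_i\sigma_j+\varepsilon\sum_i(\sigma_i+\sigma_i')\Big].$$
Indeed, $\nu_\varepsilon$ is symmetric in $(\sigma,\sigma')$, and the conditional law of $\sigma'$ given $\sigma$ is $P_\varepsilon(\sigma,\cdot)$.

Let $M$ be the average of the $2N$ spins and let $\alpha=2N\varepsilon$. Spin-flip symmetry of $\nu_0$ gives
$$\nu_\varepsilon(M)=\frac{\nu_0(|M|\sinh\alpha|M|)}{\nu_0(\cosh\alpha|M|)}\ge\nu_0(|M|\tanh\alpha|M|)\ge\nu_0(M^2)-\frac1\alpha.\tag{13}$$
The first inequality holds because increasing functions of $|M|$ are positively correlated. The second uses $x(1-\tanh x)\le1$ and $|M|\ge M^2$.

We next show that $\nu_0(M^2)\ge1-\omega(\beta)$, where $\omega(\beta)\to0$ as $\beta\to\infty$, uniformly in $L$. By Griffiths' inequality, pair correlations in a zero-field Ising ferromagnet are nondecreasing in every coupling [20]. We may therefore delete bonds.

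Color $\{0,\dots,L-1\}^2$ as a checkerboard, and take $\sigma_i$ on black sites and $\sigma'_i$ on white sites. Keep the nearest-neighbor bonds of this free $L\times L$ grid. Attach each remaining spin by its bond $\sigma_i\sigma'_i$, and delete all other bonds. Every pair correlation is then at least $\tanh^2\beta$ times the smallest pair correlation on the free grid.

The latter tends to one by the Peierls argument. If two grid spins disagree, some minimal edge cut separating them has all its bonds broken. For a given cut of $\ell$ bonds, this has probability at most $e^{-2\beta\ell}$. Such a cut is a simple dual path or cycle passing within distance $O(\ell)$ of one of the two sites, so there are $O(\ell^23^\ell)$ candidates. Summing over $\ell$ gives the claim.

Choose $Q$ with $2^{-Q}\le\delta$, then $\beta$ with $Q\omega(\beta)\le\delta$, and put $c=1/C_1$. For large $L$ and $r\le c\log L$, Lemma 5 applies with $\varepsilon\ge1/L$, so $\alpha\ge2L$. A site earns reward only if one of its spins is negative. Hence (13) gives
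$$v_1^\pi\le\frac Q2\Big(\omega(\beta)+\frac1{2L}\Big)\le\delta$$
for large $L$.

A centralized protocol avoids all faults. The layers are then independent zero-field chains, each with a unique, spin-symmetric stationary law. Thus $v_1^*\ge1-2^{-Q}\ge1-\delta$. ∎

## Broader Impact

These results give a design rule for spatially resolved feedback. For a small target loss $\delta$ per site, a radius of $H\delta^{-1}2^{\Theta(\sqrt{\log(1/\delta)})}$ is sufficient, and is necessary in the worst case. The rule does not depend on the size of the sample. When the controller cannot recover from a bad phase in bounded time, no fixed radius need suffice.

Several limitations remain. The constants multiplying $\theta$ in the exponents of Theorems 1 and 3 do not match. Agents observe the full discrete state in their windows, rather than the cluster histograms used in [1], and rewards are sums of bounded local terms. Both lower-bound models are engineered and let a site respond to its neighbor's action. The second is tuned exactly to coexistence. Finally, we characterize what local protocols can achieve, and do not claim that a particular learning algorithm finds them.

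**Data and Code Availability:** This work is theoretical and uses no data or code.
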